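\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Pointwise Bounds and Blow-up for Fractional Parabolic Systems:
A Proof without Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Taliaferro's trichotomy for the system
\[
 0\le(\partial_t-\Delta)^\alpha u\le v^\lambda,\qquad
 0\le(\partial_t-\Delta)^\beta v\le u^\sigma
 \qquad\text{in }\R^n\times\R
\]
with $u=v=0$ for $t<0$. Depending on the exponents, solutions vanish,
obey sharp pointwise bounds, or can blow up at arbitrarily small and
arbitrarily large times.

We never need to show first that solutions are bounded. Vanishing
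follows from Young's inequality for one pair of Lebesgue exponents, and
Jensen's inequality reduces the sharp bounds to the linear case of the
vanishing theorem.
\end{abstract}

\section{Introduction}\label{sec1}
This paper concerns the size of solutions $u(x,t)$, $v(x,t)$ of
\begin{equation}\label{sys}
 \begin{rcases}
  0\le(\partial_t-\Delta)^\alpha u\le v^\lambda\\
  0\le(\partial_t-\Delta)^\beta v\le u^\sigma
 \end{rcases}
 \quad\text{in }\R^n\times\R,\ n\ge1,
\end{equation}
subject to
\begin{equation}\label{init}
 u=v=0\quad\text{in }\R^n\times(-\infty,0).
\end{equation}
Throughout, $\lambda,\sigma,\alpha,\beta\in(0,\infty)$,
$p,q\in[1,\infty)$, and $d:=(n+2)/2$.

The operators in \eqref{sys} are those of Taliaferro \cite{T1}. Let
$X^p$ consist of the functions that lie in
$L^p(\R^n\times(-\infty,T))$ for every $T$, and put
\[
 J_\alpha f:=\Phi_\alpha*f,\qquad
 \Phi_\alpha(x,t):=\frac{t^{\alpha-d}}{\Gamma(\alpha)(4\pi)^{n/2}}\,
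 e^{-|x|^2/(4t)}\chi_{(0,\infty)}(t),
\]
with convolution in $\R^n\times\R$. Call $(p,\alpha)$ \emph{admissible}
if $p\alpha<d$, or if $p=1$ and $\alpha=d$. For such pairs $J_\alpha$
maps $X^p$ injectively into $L^p_{\rm loc}$
\cite[Theorems 2.2 and 2.3]{T1}, and $(\partial_t-\Delta)^\alpha$
denotes its inverse on $Y^p_\alpha:=J_\alpha(X^p)$. We use this fact
only to give \eqref{sys} a meaning.

The main result of Taliaferro's paper \cite{T2}, stated there as
Theorems 2.1--2.7, says that off one critical curve the parameters fall
into three cases:
\begin{enumerate}
\item[(i)] every solution is zero;
\item[(ii)] every solution is bounded by explicit multiples of powers
 of $t$, and these bounds are optimal;
\item[(iii)] solutions can be unbounded at times tending to $0$ and at
 times tending to $\infty$.
\end{enumerate}
We prove all seven theorems. The only earlier proof we know is the one
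in \cite{T2}, and ours differs from it as follows.

For (i) and (ii), \cite[Lemmas 4.1--4.3]{T2} first reach $L^\infty$ by
a bootstrap with several cases. A second iteration
\cite[Lemma 4.4]{T2} then gives the sharp constants. We use neither
iteration. In case (i) we choose exponents for which the Lebesgue norm
estimate closes after one pass through the system. In case (ii) we show
that the excess of a solution over the claimed bound, shifted in time,
satisfies a linear inequality and so vanishes by (i).

The examples are also simpler. The weight $e^{-\eps(|x|^2+2nt)}$ shows
that the constants in (ii) are optimal, with no cutoff and no error
terms. For (iii), \cite{T2} has two constructions, each of which glues
backward paraboloids to a background solution. We place translates of
one forward paraboloid in disjoint time intervals. This needs no gluing
and treats $t\to0^+$ and $t\to\infty$ at once.

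Several ingredients are Taliaferro's \cite{T1,T2}: the reformulation in
Section \ref{sec3}, the explicit solution in Remark \ref{rem:exact},
the idea of multiplying it by a slowly varying weight, the use of the
first time at which a solution is nonzero, and the power profiles with
exponents as in \eqref{xieta}. Our two lemmas are elementary versions
of \cite[Lemmas A.2 and A.5]{T2}, and we prove them here.

Other ideas come from the classical case $\alpha=\beta=1$. Absorbing a
Lebesgue norm on a short time interval is the usual route to
uniqueness; see Weissler \cite{W} and Brezis and Cazenave \cite{BC}.
Quittner and Souplet \cite{QS} control a system by a Lebesgue norm of
one component. Escobedo and Herrero \cite{EH} proved the counterparts
of (i) and (ii) for classical solutions of the system of equations.
Comparison with a strictly positive solution is a standard way to
handle non-Lipschitz powers; compare \cite{AE,EH}. Singular
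self-similar solutions issuing from zero go back to Haraux and Weissler
\cite{HW}, and scalar fractional analogues appear in \cite{T3}.

For the linear theory of $(\partial_t-\Delta)^\alpha$ we refer to
\cite{NS,ST}. Recent work on other questions for the scalar semilinear
equation includes \cite{GOX,SWWY}.

\section{Statement of Results}\label{sec2}
In this section $(p,\alpha)$ and $(q,\beta)$ are admissible, and a
\emph{solution} is a pair $(u,v)\in Y^p_\alpha\times Y^q_\beta$
satisfying \eqref{sys} and \eqref{init} almost everywhere. Our examples
satisfy them everywhere. Set
\[
 \kappa=\lambda\sigma-1,\qquad a=(\beta+\alpha\sigma)\lambda,\qquad
 b=(\alpha+\beta\lambda)\sigma,
\]
so that
\begin{equation}\label{ab}
 a-b/\sigma=\alpha\kappa,\qquad b-a/\lambda=\beta\kappa.
\end{equation}
The first theorem is case (i).

\begin{thm}\label{thm2.1}
If $0\le d\kappa<pa$, then every solution is zero a.e.
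\end{thm}

The next three theorems make up case (ii). For $\lambda\sigma<1$ let
\begin{gather*}
 \gamma_1=\frac{a}{1-\lambda\sigma},\qquad
 B_1=\frac{\Gamma(\gamma_1+1)}{\Gamma(\alpha+\gamma_1+1)},\qquad
 M_1=B_1B_2^{1/\sigma},\\
 \gamma_2=\frac{b}{1-\lambda\sigma},\qquad
 B_2=\frac{\Gamma(\gamma_2+1)}{\Gamma(\beta+\gamma_2+1)},\qquad
 M_2=B_2B_1^{1/\lambda}.
\end{gather*}
By \eqref{ab},
\begin{equation}\label{gamma}
 \gamma_1+\alpha=\gamma_2/\sigma,\qquad
 \gamma_2+\beta=\gamma_1/\lambda.
\end{equation}

\begin{thm}\label{thm2.2}
If $\lambda\sigma<1$, then for every solution and every $T>0$,
\[
 \|u\|_{L^\infty(\R^n\times(0,T))}
 \le M_2^{\frac{\lambda}{1-\lambda\sigma}}T^{\gamma_2/\sigma},\qquad
 \|v\|_{L^\infty(\R^n\times(0,T))}
 \le M_1^{\frac{\sigma}{1-\lambda\sigma}}T^{\gamma_1/\lambda}.
\]
\end{thm}

\begin{thm}\label{thm2.3}
Let $\lambda\sigma<1$, $T>0$, and $0<N_i<M_i$ for $i=1,2$. Then some
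continuous solution satisfies
\[
 u(0,t)\ge N_2^{\frac{\lambda}{1-\lambda\sigma}}t^{\gamma_2/\sigma},\qquad
 v(0,t)\ge N_1^{\frac{\sigma}{1-\lambda\sigma}}t^{\gamma_1/\lambda}
 \qquad\text{for }0<t<T.
\]
\end{thm}

\begin{thm}\label{thm2.4}
If $\lambda\sigma<1$, there are a solution and a constant $N>0$ with
$u\ge Nt^{\gamma_2/\sigma}$ and $v\ge Nt^{\gamma_1/\lambda}$ throughout
the paraboloid $|x|^2<t$.
\end{thm}

For case (iii) we adopt the normalization of \cite{T2},
\begin{equation}\label{norm}
 q\sigma(d/p-\alpha)\le p\lambda(d/q-\beta),
\end{equation}
which can always be arranged by interchanging the two unknowns. Note
that $d\kappa\ge pa$ forces $p\alpha<d$, because
$a>\alpha\lambda\sigma$.

\begin{thm}\label{thm2.5}
Suppose $d\kappa>pa$ and \eqref{norm} holds. Put
\[
 s_0=\max\Big\{q,\frac{dp}{(d-p\alpha)\sigma}\Big\},\qquad t_j=2^j,\qquad
 R_j=\{|x|<\sqrt{t_j},\ t_j<t<2t_j\}.
\]
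Then $s_0<d\kappa/b$. Given $r\in(p,\infty]$ and $s\in(s_0,\infty]$,
there is a solution such that, for every $j\in\mathbb{Z}$,
\begin{gather*}
 \|v^\lambda\|_{L^r(R_j)}=\|(\partial_t-\Delta)^\alpha u\|_{L^r(R_j)}=\infty,\\
 \|u^\sigma\|_{L^s(R_j)}=\|(\partial_t-\Delta)^\beta v\|_{L^s(R_j)}=\infty.
\end{gather*}
\end{thm}

\begin{rem}
These statements contain Theorems 2.1--2.7 of \cite{T2}. When
$p\alpha<d$, that paper separates the cases by the curve
$\sigma=\mu(\lambda):=(p\beta+d/\lambda)/(d-p\alpha)$, and
\[
 d\kappa-pa=\lambda(d-p\alpha)\big(\sigma-\mu(\lambda)\big).
\]
When $p\alpha\ge d$, the inequality $d\kappa<pa$ is automatic. So our
Theorems \ref{thm2.1}--\ref{thm2.4} give its Theorems 2.1--2.4 and 2.7.
Our Theorem \ref{thm2.5} with $j<0$ is its Theorem 2.5. With $j>0$ it
gives its Theorem 2.6, which covers the smaller range
$r\ge d\kappa/a>p$, $s\ge d\kappa/b>s_0\ge q$. For the critical curve,
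which \cite{T2} does not treat, see Remark \ref{rem:crit}.
\end{rem}

\section{$J_\alpha$ version of results}\label{sec3}
Write $u=J_\alpha f$ and $v=J_\beta g$. Since $\Phi_\alpha>0$ for
$t>0$, a nonnegative $f$ vanishes a.e.\ for $t<0$ exactly when
$J_\alpha f$ does. The problem of Section \ref{sec2} is therefore the
case $K_1=K_2=1$ of
\begin{equation}\label{J}
 \begin{gathered}
 0\le f\le K_1(J_\beta g)^\lambda,\qquad
 0\le g\le K_2(J_\alpha f)^\sigma\qquad\text{a.e. in }\R^n\times\R,\\
 f\in X^p,\qquad g\in X^q,\qquad f=g=0\quad\text{a.e. for }t<0.
 \end{gathered}
\end{equation}
From now on, as in \cite{T2}, we allow any $K_1,K_2>0$ and do not
require admissibility. For $\lambda\sigma<1$ define the following
functions on $\R^n\times\R$, all independent of $x$:
\begin{equation}\label{UV}
 \begin{aligned}
 U(t)&=(K_1K_2^\lambda M_2^\lambda)^{\frac1{1-\lambda\sigma}}\,
        t_+^{\gamma_2/\sigma}, &\qquad G&=K_2U^\sigma,\\
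 V(t)&=(K_2K_1^\sigma M_1^\sigma)^{\frac1{1-\lambda\sigma}}\,
        t_+^{\gamma_1/\lambda}, & F&=K_1V^\lambda.
 \end{aligned}
\end{equation}
With $K_1=K_2=1$, the five theorems below give Theorems
\ref{thm2.1}--\ref{thm2.5} in the same order.

\begin{thm}\label{thm3.1}
If $0\le d\kappa<pa$ and $(f,g)$ solves \eqref{J}, then $f=g=0$ a.e.
\end{thm}

\begin{thm}\label{thm3.2}
If $\lambda\sigma<1$ and $(f,g)$ solves \eqref{J}, then
\[
 f\le F,\qquad g\le G,\qquad J_\alpha f\le U,\qquad J_\beta g\le V
 \qquad\text{a.e.}
\]
\end{thm}

\begin{thm}\label{thm3.3}
Let $\lambda\sigma<1$, $T>0$, and $0<\theta<1$. Then \eqref{J} has a
solution with $f\in L^p(\R^n\times\R)$ and $g\in L^q(\R^n\times\R)$
such that $f$, $g$, $J_\alpha f$, $J_\beta g$ are continuous and, for
$x=0$ and $0<t<T$,\footnote{In the auxiliary Theorem 3.3 of \cite{T2}
the first two relations are printed as equalities. The proof there
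establishes inequalities, and only these are used.}
\[
 f\ge\theta F,\qquad g\ge\theta G,\qquad
 J_\alpha f\ge\theta U,\qquad J_\beta g\ge\theta V.
\]
\end{thm}

\begin{thm}\label{thm3.4}
If $\lambda\sigma<1$, there are a solution of \eqref{J} and a constant
$N>0$ such that, for $|x|^2<t$,
\[
 f\ge Nt^{\gamma_1},\qquad g\ge Nt^{\gamma_2},\qquad
 J_\alpha f\ge Nt^{\gamma_2/\sigma},\qquad
 J_\beta g\ge Nt^{\gamma_1/\lambda}.
\]
\end{thm}

\begin{thm}\label{thm3.5}
Suppose $d\kappa>pa$ and \eqref{norm} holds, and let $s_0$, $t_j$,
$R_j$ be as in Theorem \ref{thm2.5}. Then $s_0<d\kappa/b$. Given
$r\in(p,\infty]$ and $s\in(s_0,\infty]$, problem \eqref{J} has a
solution with $f\in L^p(\R^n\times\R)$, $g\in L^q(\R^n\times\R)$, and
\[
 \|f\|_{L^r(R_j)}=\|g\|_{L^s(R_j)}=\infty
 \qquad\text{for every }j\in\mathbb{Z}.
\]
\end{thm}

\section{Preliminaries}\label{sec4}
We write $\|\cdot\|_{r,T}$ for the norm of $L^r(\R^n\times(0,T))$. The
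letters $c$ and $C$ denote positive constants that depend only on the
fixed parameters, and not on $x$, $t$, or $T$.

\begin{rem}\label{rem:exact}
Let $\lambda\sigma<1$. Since
$\int_{\R^n}\Phi_\alpha(x,t)\,dx=t^{\alpha-1}/\Gamma(\alpha)$ for
$t>0$, Euler's beta integral and \eqref{gamma} give
$J_\alpha t_+^{\gamma_1}=B_1t_+^{\gamma_2/\sigma}$ and
$J_\beta t_+^{\gamma_2}=B_2t_+^{\gamma_1/\lambda}$. Also
$M_2^\lambda=B_1^{1-\lambda\sigma}M_1^{\lambda\sigma}$ and
$M_1^\sigma=B_2^{1-\lambda\sigma}M_2^{\lambda\sigma}$. Hence
\begin{equation}\label{exact}
 J_\alpha F=U,\qquad J_\beta G=V.
\end{equation}
\end{rem}

\begin{rem}\label{rem:scale}
Replacing $(f,g)$ by $(L_1f,L_2g)$, with $L_1,L_2>0$, changes the
constants in \eqref{J} to $K_1L_1L_2^{-\lambda}$ and
$K_2L_2L_1^{-\sigma}$. If $\lambda\sigma\ne1$, every pair of positive
constants arises in this way, as one sees by taking logarithms. So it
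suffices to prove Theorems \ref{thm3.4} and \ref{thm3.5} for
\emph{some} $K_1$ and $K_2$.
\end{rem}

\begin{lem}\label{lem:young}
Let $1\le r\le\rho<\infty$ and $\delta:=1/r-1/\rho<\alpha/d$. If
$h\ge0$ is measurable and vanishes for $t<0$, then
\[
 \|J_\alpha h\|_{\rho,T}\le CT^{\alpha-d\delta}\|h\|_{r,T}
 \qquad\text{for all }T>0.
\]
\end{lem}

\begin{proof}
Let $k=1/(1-\delta)$. For $t>0$,
\[
 \int_{\R^n}\Phi_\alpha(x,t)^k\,dx=Ct^{k(\alpha-d)+d-1}
 =Ct^{k(\alpha-d\delta)-1},
\]
so $\|\Phi_\alpha\|_{k,T}=CT^{\alpha-d\delta}$. Since
$1+1/\rho=1/k+1/r$, we may apply Young's convolution inequality to
$\Phi_\alpha\chi_{\{t<T\}}$ and $h\chi_{\{t<T\}}$.
\end{proof}

For $\gamma\in\R$ let $h_\gamma(x,t)=t^\gamma$ if $|x|^2<t$, and
$h_\gamma(x,t)=0$ otherwise. For $1\le r<\infty$,
\begin{equation}\label{hnorm}
 \|h_\gamma\|_{r,T}^r=C\int_0^Tt^{r\gamma+d-1}\,dt.
\end{equation}

\begin{lem}\label{lem:par}
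For $\alpha>0$ and $\gamma\in\R$ we have
$J_\alpha h_\gamma\ge c\,h_{\gamma+\alpha}$ in $\R^n\times\R$.
\end{lem}

\begin{proof}
Let $|x|^2<t$. The cylinder $\{(y,\tau):|y|^2<t/4<\tau<t/2\}$ has
measure $ct^d$. On it, $h_\gamma(y,\tau)\ge ct^\gamma$ and
$\Phi_\alpha(x-y,t-\tau)\ge ct^{\alpha-d}$. Integrate over this
cylinder.
\end{proof}

\section{Proofs for the $J_\alpha$ problem}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm3.1}]
Put
\[
 m=\max\{pa,qb\},\qquad r=m/a,\qquad s=m/b,\qquad
 \omega=1-d\kappa/m\in(0,1].
\]
Then $r\ge p$ and $s\ge q$, with equality in at least one of the two.
By \eqref{ab},
\[
 \frac1r-\frac1{\sigma s}=(1-\omega)\frac{\alpha}{d},\qquad
 \frac1s-\frac1{\lambda r}=(1-\omega)\frac{\beta}{d}.
\]
So \eqref{J} and Lemma \ref{lem:young} give, for all $T>0$,
\begin{align*}
 \|g\|_{s,T}&\le K_2\|J_\alpha f\|_{\sigma s,T}^\sigma
   \le CT^{\alpha\sigma\omega}\|f\|_{r,T}^\sigma,\\
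 \|f\|_{r,T}&\le K_1\|J_\beta g\|_{\lambda r,T}^\lambda
   \le CT^{\beta\lambda\omega}\|g\|_{s,T}^\lambda.
\end{align*}
Since $r=p$ or $s=q$, one of the norms $\|f\|_{r,T}$, $\|g\|_{s,T}$ is
finite, and hence both are. Likewise, if one is zero then both are.

Suppose they are not zero for all $T$, and let
$t_0=\inf\{T>0:\|f\|_{r,T}>0\}$. Both functions vanish a.e.\ for
$t<t_0$, so after a translation in time we may assume $t_0=0$.
Substitute the first estimate into the second and divide by
$\|f\|_{r,T}$. As $\kappa\ge0$, we get
\begin{equation}\label{absorb}
 1\le CT^{a\omega}\|f\|_{r,T}^\kappa\le CT^{a\omega}\|f\|_{r,1}^\kappa
 \qquad\text{for }0<T<1.
\end{equation}
This fails for small $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.2}]
The statement is symmetric in the two unknowns and $\lambda\sigma<1$,
so we may assume $\lambda<1$. Fix $\eps,T>0$. Let
$F_\eps(t)=F(t+\eps)$, and define $G_\eps,U_\eps,V_\eps$ likewise.
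These functions are continuous and positive on $[0,T]$, and by
\eqref{UV} and \eqref{exact},
\[
 F_\eps=K_1V_\eps^\lambda,\qquad G_\eps=K_2U_\eps^\sigma,\qquad
 J_\alpha F_\eps=U_\eps,\qquad J_\beta G_\eps=V_\eps.
\]
Define
\[
 w=(g-G_\eps)_+,\qquad z=\frac{J_\beta w}{V_\eps}\qquad\text{for }0<t<T,
\]
and $w=z=0$ for all other $t$. For $t<T$ we have $g\le G_\eps+w$, so
$J_\beta g\le V_\eps(1+z)$, and therefore $f\le F_\eps(1+z)^\lambda$
a.e.

At each point with $0<t<T$, the quantity
$Ph:=J_\alpha(F_\eps h)/U_\eps$ is the average of $h$ against a
probability measure, because $P1=1$. Jensen's inequality for the
concave power $\lambda$ gives, a.e.\ in this strip,
\[
 \frac{g}{G_\eps}\le\Big(\frac{J_\alpha f}{U_\eps}\Big)^\sigma
 \le\big(P[(1+z)^\lambda]\big)^\sigma
 \le(1+Pz)^{\lambda\sigma}\le1+Pz.
\]
Thus $w\le G_\eps Pz$ in the strip, and consequently
\[
 w\le KJ_\alpha(J_\beta w)\quad\text{a.e. in }\R^n\times\R,\qquad
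 K:=\max_{[0,T]}\frac{G_\eps}{U_\eps}\cdot
    \max_{[0,T]}\frac{F_\eps}{V_\eps}.
\]
Now $w\in X^q$ since $0\le w\le g$, and $J_\beta w\in X^q$ by Lemma
\ref{lem:young} with $\delta=0$. So the pair $(J_\beta w,w)$ solves
\eqref{J} with $(\lambda,\sigma,p,K_1,K_2)$ replaced by $(1,1,q,1,K)$.
Theorem \ref{thm3.1} with $\kappa=0$ gives $w=0$ a.e.

Letting $\eps\to0$ and $T\to\infty$ along sequences, we obtain $g\le G$
a.e. Then, in turn, $J_\beta g\le V$, $f\le K_1V^\lambda=F$, and
$J_\alpha f\le U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.3}]
Let $H(x,t)=|x|^2+2nt$. For $\tau>0$ the probability density
$\Phi_1(\cdot,\tau)$ has mean zero and second moment $2n\tau$, so
$\int\Phi_1(y,\tau)H(x-y,t-\tau)\,dy=H(x,t)$. By Jensen's inequality,
for every $\eps>0$ the weight $\varphi=e^{-\eps H}$ satisfies
\[
 \int_{\R^n}\Phi_1(y,\tau)\,\varphi(x-y,t-\tau)\,dy\ge\varphi(x,t).
\]
Put $f=\varphi F$ and $g=\varphi^\sigma G$. Multiply the last
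inequality by $\tau^{\alpha-1}F(t-\tau)/\Gamma(\alpha)$ and integrate
over $\tau>0$. Do the same with $\sigma\eps$, $\beta$, $G$ in place of
$\eps$, $\alpha$, $F$. By \eqref{exact}, the results are
\[
 J_\alpha f\ge\varphi U,\qquad J_\beta g\ge\varphi^\sigma V.
\]
Since $\lambda\sigma<1$ and $\varphi\le1$ wherever $F\ne0$,
\[
 K_2(J_\alpha f)^\sigma\ge\varphi^\sigma G=g,\qquad
 K_1(J_\beta g)^\lambda\ge\varphi^{\lambda\sigma}F\ge f.
\]
The functions $f$ and $g$ are continuous, vanish for $t\le0$, and decay
exponentially. So they lie in every Lebesgue space and solve \eqref{J}.
The kernels are integrable on strips $\R^n\times(0,T')$, so
$J_\alpha f$ and $J_\beta g$ are continuous by dominated convergence.
Finally, $\varphi(0,t)\ge e^{-2n\eps T}$ for $0<t<T$, which gives the
four lower bounds when $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.4}]
Take $f=h_{\gamma_1}$ and $g=h_{\gamma_2}$, which lie in $X^p$ and
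$X^q$ by \eqref{hnorm}. By Lemma \ref{lem:par} and \eqref{gamma},
\[
 J_\alpha f\ge c\,h_{\gamma_2/\sigma}=c\,g^{1/\sigma},\qquad
 J_\beta g\ge c\,h_{\gamma_1/\lambda}=c\,f^{1/\lambda}.
\]
Now apply Remark \ref{rem:scale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.5}]
Let $\xi_0=d/p$ and $\eta_0=d/s_0=\min\{d/q,\sigma(\xi_0-\alpha)\}$.
We claim that
\begin{equation}\label{strict}
 \xi_0<\lambda(\eta_0-\beta).
\end{equation}
If $\eta_0=\sigma(\xi_0-\alpha)$, this is the hypothesis $d\kappa>pa$.
Otherwise $\eta_0=d/q<\sigma(\xi_0-\alpha)$, and \eqref{norm} gives
$p\lambda(\eta_0-\beta)\ge q\sigma(\xi_0-\alpha)>d$, as claimed. It
follows that $\eta_0\le\sigma(\xi_0-\alpha)<\lambda\sigma\eta_0-b$,
and so $s_0<d\kappa/b$.

By \eqref{strict}, for small $\eps>0$ the numbers $\xi=\xi_0-\eps$ and
$\eta=\eta_0-\sigma\eps$ satisfy
\begin{equation}\label{xieta}
 \frac dr<\xi<\frac dp,\qquad \frac ds<\eta<\frac dq,\qquad
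 \xi\le\lambda(\eta-\beta),\qquad \eta\le\sigma(\xi-\alpha),
\end{equation}
where $d/\infty=0$. The last two inequalities and Lemma \ref{lem:par}
show that
\begin{equation}\label{block}
 h_{-\xi}\le C(J_\beta h_{-\eta})^\lambda,\qquad
 h_{-\eta}\le C(J_\alpha h_{-\xi})^\sigma\qquad\text{for }t<1.
\end{equation}

The intervals $I_j=(t_j,t_j+2^{-|j|})$, $j\in\mathbb{Z}$, have length
at most $\min\{1,t_j\}$ and are disjoint. Define
\[
 f(x,t)=h_{-\xi}(x,t-t_j),\qquad g(x,t)=h_{-\eta}(x,t-t_j)
 \qquad\text{for }t\in I_j,
\]
and $f=g=0$ for all other $t$. For $t\in I_j$, discarding the times
before $t_j$ gives $J_\beta g(x,t)\ge J_\beta h_{-\eta}(x,t-t_j)$, and
similarly for $J_\alpha f$. So \eqref{block} yields
$f\le C(J_\beta g)^\lambda$ and $g\le C(J_\alpha f)^\sigma$ everywhere.
By \eqref{hnorm} and \eqref{xieta},
\[
 \iint f^p=C\sum_{j\in\mathbb{Z}}2^{-|j|(d-p\xi)}<\infty,\qquad
 \iint g^q=C\sum_{j\in\mathbb{Z}}2^{-|j|(d-q\eta)}<\infty.
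\]
The $j$th piece lives on $\{|x|^2<t-t_j<2^{-|j|}\}\subset R_j$. Since
$\xi>d/r$ and $\eta>d/s$, we have
$\|f\|_{L^r(R_j)}=\|g\|_{L^s(R_j)}=\infty$. This follows from
\eqref{hnorm} for a finite exponent, and from $\xi,\eta>0$ for an
infinite one. Remark \ref{rem:scale} completes the proof.
\end{proof}

\begin{rem}\label{rem:crit}
If $p,q>1$, Theorems \ref{thm2.1} and \ref{thm3.1} also hold on the
critical curve $d\kappa=pa$. This uses the weak Young inequality
\cite[Section 4.3]{LL}, which is not needed above:
\[
 \|\Phi*h\|_{L^\rho}\le C\|\Phi\|_{L^{k,\infty}}\|h\|_{L^r}
 \qquad\text{if }1<k,r,\rho<\infty\text{ and }
 1+\frac1\rho=\frac1k+\frac1r.
\]
For $\alpha<d$ we have $\Phi_\alpha\le C(|x|^2+|t|)^{\alpha-d}$, so
$\Phi_\alpha\in L^{k,\infty}(\R^n\times\R)$ with $k=d/(d-\alpha)$.
Hence Lemma \ref{lem:young} extends to $\delta=\alpha/d$ when $r>1$.
The proof of Theorem \ref{thm3.1} then reaches \eqref{absorb} even if
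$\omega=0$. The first inequality there still fails for small $T$,
because $\kappa>0$ and $\|f\|_{r,T}\to0$ as $T\to0$. We make no claim
on the critical curve when $p=1$ or $q=1$.
\end{rem}

\end{document}
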